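\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Ed}[1]{\mathbb{E}[#1]}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{\textbf{Critical percolation has clusters of every size,\\
with an application to self-organized criticality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

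\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension $d\ge2$ and for every $m$, the cluster of the origin in critical Bernoulli percolation on $\Z^d$ has exactly $m$ vertices with probability at least $\exp(-m^{o(1)})$. The proof rests on a new finite-size criterion: if a finite domain, of any shape, contains a unique large cluster with overwhelming probability, then $p>p_c$. We apply this to the self-critical model of Cerf and Forien driven by the largest cluster. They conjectured that its parameter approaches $p_c$ from below or from above, according to whether the feedback exponent is smaller or larger than the fractal dimension of critical clusters. We prove the first half of this conjecture in every dimension, and the whole conjecture when $d\ge11$.
\end{abstract}

\textbf{Keywords:} percolation, cluster size distribution, finite-size criterion, self-organized criticality
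\medskip

\textbf{Mathematics Subject Classification (2020):} 60K35, 82B43, 82B27

\section{Introduction}

A critical system is expected to produce clusters of all sizes. The aim of this article is to prove a statement of this kind for Bernoulli percolation in arbitrary dimension, and to use it to locate the parameter selected by a model of self-organized criticality. We begin with the percolation statement, which is our main result.

\subsection{Clusters of a prescribed size}

Let $d\ge2$. For $W\subset\Z^d$, we denote by $\Pb_p^W$ the Bernoulli bond percolation measure with parameter $p$ on the subgraph induced by $W$, and by $\Cl(v)$ the open cluster of a vertex $v\in W$. The critical point of $\Z^d$ is written $p_c$.

\begin{theorem}\label{thm_size}
There exists $A=A(d)$ such that, for all $p\in[p_c/2,\,p_c]$, all $W\subset\Z^d$, all $v\in W$ and all integers $m\ge3$,
$$\Pb_p^W\big(|\Cl(v)|=m\big)\ \ge\ e^{-\Phi(m)}\,\Pb_p^W\big(|\Cl(v)|\ge m\big)
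\qquad\text{where}\qquad
\Phi(m)=\exp\Big(A\sqrt{\ln m\,\ln\ln m}\Big)\,.$$
In particular, on the whole lattice,
$$\Pb_{p_c}\big(|\Cl(0)|=m\big)\ \ge\ \exp\big(-m^{o(1)}\big)\qquad\text{as }m\to\infty\,.$$
\end{theorem}

This property detects the critical point. For $p_c<p<1$, the probability that $|\Cl(0)|=m$ is at most $\exp(-c(p)m^{(d-1)/d})$ by \cite{KZ,GM}, while the probability that $|\Cl(0)|\ge m$ stays bounded below. Thus, for $p_c/2\le p<1$, the inequality of theorem~\ref{thm_size} holds on $\Z^d$ for every $m$ if and only if $p\le p_c$.

The truth at $p_c$ is believed to be a power law, and we fall short of it. What we obtain is that no size, however large or arithmetically special, is suppressed by a stretched exponential factor.

\subsection{A finite-size criterion}

Let $\Lambda(n)$ be the box with $n^d$ vertices centered at the origin. For real numbers $m\ge1$ and $\sigma>0$, we say that a finite set $D\subset\Z^d$ is \emph{$(m,\sigma)$-solid} at the parameter $p$ if
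$$\Pb_p^D\big(\text{exactly one cluster has at least }m\text{ vertices}\big)\ \ge\ 1-e^{-\sigma}\,.$$
Large boxes are solid in the supercritical phase. The next theorem shows that nothing of the sort can happen at the critical point.

\begin{theorem}\label{thm_criterion}
There exists $n_0=n_0(d)$ such that, for all $p\in[p_c/2,\,p_c]$, $n\ge n_0$ and $m\ge2^{d+1}$, no subset of $\Lambda(n)$ is $(m,\Psi(n))$-solid, where
$$\Psi(n)\ =\ \exp\Big((2d+11)\sqrt{\ln n\,\ln\ln n}\Big)\,.$$
\end{theorem}

No regularity is assumed on the domain. The large cluster may fill a vanishing fraction of it, and need not come close to its boundary. This generality is needed, because the domains that we meet are complements of percolation clusters.

\subsection{The self-critical model and its side of approach}

We recall the first of the three models of Cerf and Forien \cite{CF}. Fix $0<a<d$. For a configuration $\omega$ on the edges of $\Lambda(n)$, let $F(\omega)$ be the size of its largest cluster, and put
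$$\varphi_n(t)=\exp\big(-t/n^a\big)\,,\qquad p_n(\omega)=\varphi_n\big(F(\omega)\big)\,,\qquad
\mu_n(\omega)=\frac1{Z_n}\,\Pb^{\Lambda(n)}_{p_n(\omega)}(\omega)\,,$$
where $Z_n$ makes $\mu_n$ a probability measure. It is shown in \cite{CF} that $p_n\to p_c$ in probability under $\mu_n$. The central estimate there is
\begin{equation}\label{oldZ}
Z_n\ \ge\ \exp\big(-C\,n^{a(d-1)/d}\ln n\big)\,.
\end{equation}
Section~1.5 of \cite{CF} conjectures that $p_n$ approaches $p_c$ from below when $a$ is smaller than the fractal dimension of critical clusters, and from above when $a$ is larger. To state this without assuming that exponents exist, let
$$M_n=\max\Big\{m:\ \Pb^{\Lambda(n)}_{p_c}(F\ge m)\ge\tfrac12\Big\}\,,\qquad
\chi_n=\max_{v\in\Lambda(n)}\Ex^{\Lambda(n)}_{p_c}|\Cl(v)|\,,$$
and define
$$d_f=\liminf_{n\to\infty}\frac{\ln M_n}{\ln n}\,,\qquad d_\chi=\limsup_{n\to\infty}\frac{\ln\chi_n}{\ln n}\,.$$
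One always has $1\le d_f\le d$ (see section~\ref{sec_compare}).

\begin{theorem}\label{thm_soc}
Let $d\ge2$ and $0<a<d$.
\begin{itemize}
\item[$(i)$] If $a<d_f$, then $Z_n\ge\exp(-n^{o(1)})$, and there is $\gamma>0$ such that $\mu_n(p_n\ge p_c)\le\exp(-n^\gamma)$ for large $n$.
\item[$(ii)$] If $a>2d_\chi$, then there is $\gamma>0$ such that $\mu_n(p_n\le p_c)\le\exp(-n^\gamma)$ for large $n$.
\item[$(iii)$] If $d\ge11$, then $d_f=2d_\chi=4$. If moreover $a<4$, then for every $\eta>0$,
$$\mu_n\Big(n^{-a/2-\eta}\ <\ p_c-p_n\ <\ n^{-a/2+\eta}\Big)\ \longrightarrow\ 1\,.$$
\end{itemize}
\end{theorem}

The conjecture therefore holds in full for $d\ge11$, and its subcritical half holds in every dimension. We do not treat the range $d_f<a\le2d_\chi$, which is expected to be nonempty below six dimensions, nor the two other models of \cite{CF}.

\subsection{Earlier work}

\paragraph{The cluster size distribution.}
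Kunz and Souillard \cite{KS} used a concatenation argument to show that the probability of $|\Cl(0)|=m$ has an exponential rate of decay, which vanishes for $p\ge p_c$. Aizenman, Delyon and Souillard \cite{ADS} proved a lower bound of surface order when there is an infinite cluster. Consecutive sizes can be compared through the pattern theorem of Madras \cite{Madras}, see also \cite[section 15.2]{Cerf}. Much more is known in two special settings. In the plane one has crossing estimates at every scale, and in sufficiently high dimension Hara and Slade \cite{HS} obtained the pointwise asymptotics $Cm^{-3/2}$.

In general dimension, the absence of an infinite cluster at $p_c$ was established in 2026, by way of the reduction of Kozma and Nitzan \cite{KN}, see \cite{Gouere,OpenAI}. Since the critical mean cluster size is infinite, it follows that $|\Cl(0)|=m$ has probability at least $m^{-3}$ for infinitely many $m$. This says nothing about the gaps between these values of $m$. We know of no earlier bound of the form $\exp(-m^{o(1)})$ valid for all $m$ in dimension three. We use neither the continuity of the transition nor the inequality of Kozma and Nitzan.

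\paragraph{Finite-size criteria.}
The classical criteria for supercriticality \cite{BGN,GM}, as well as the recent ones in \cite{KN,DERST}, start from connections over long distances and glue them with the help of open seeds or of an increase of $p$. Uniqueness of the giant cluster on finite transitive graphs is due to Easo and Hutchcroft \cite{EH}. Theorem~\ref{thm_criterion} goes in the other direction: it starts from uniqueness, and it keeps $p$ fixed.

\paragraph{Self-critical models.}
Self-organized criticality goes back to Bak, Tang and Wiesenfeld \cite{BTW}. Models in which the parameter is a function of the configuration were analyzed for the Curie--Weiss model in \cite{CG}, for percolation in \cite{CF} and for the planar Ising model in \cite{Forien}. In the last two works, the partition function is the probability of hitting a prescribed size exactly, and it is bounded below by cutting a cluster along a surface. This is the origin of the exponent in~\eqref{oldZ}. A cost of this order is too high to see on which side of $p_c$ the system settles, and theorem~\ref{thm_size} is a substitute for the cutting procedure.

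\paragraph{Borrowed tools.}
We use the ghost field as in \cite{AB}. Lemma~\ref{lem_poincare} is a close relative of the directed isoperimetric inequality of \cite{GGLRS}, which Ding and Mossel \cite{DiM} applied to dynamics confined to a monotone set. The volume count of section~\ref{sec_criterion} is in the spirit of Burton and Keane \cite{BuK}. The three inequalities of lemma~\ref{lem_compare} are known, and are attributed there. In high dimension, the value four for the dimension of critical clusters goes back to \cite{Aizenman}.

\subsection{Heuristics for the proof}

Suppose that a whole range of sizes is very unlikely, although larger clusters do occur. Then large clusters can neither be assembled from small ones nor be broken into small ones. By removing suitable clusters, we reach a domain with room for just one of them. This cluster cannot disappear when the edges are resampled one at a time, so it must be present with overwhelming probability, and the domain is solid.

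Now translate a solid domain by all the vectors of a box. Each translate contains its own large cluster, and there is not enough room for these to be disjoint. Some cluster of the box must contain a number of them proportional to its own size, and we call such a cluster heavy. When a heavy cluster is cut in two, one of the parts is heavy. If we could go on cutting, we would end with a heavy cluster too small to exist.

Two things can stop the cutting. The first is that two translates are almost always connected to each other. This builds infinite lines, then an infinite ladder, and shows that $p>p_c$. The second is that some domain is solid for a much larger value of $m$. This can only be repeated a limited number of times, because the sizes grow faster than the volume of the boxes.

\subsection{Outline of the article}

Section~\ref{sec_def} fixes the notation and section~\ref{sec_tools} contains two elementary tools. In section~\ref{sec_gap} we show that a gap in the cluster sizes produces a solid domain. Theorems~\ref{thm_criterion}, \ref{thm_size} and \ref{thm_soc} are then proved in sections~\ref{sec_criterion}, \ref{sec_size} and \ref{sec_soc} respectively.

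\section{Definitions and notations}\label{sec_def}

\subsection{Boxes and domains}

We set $\Lambda(n)=[-n/2,\,n/2[^d\,\cap\,\Z^d$. A \emph{domain} is a finite subset of $\Z^d$, and an \emph{$n$-domain} is a domain contained in a translate of $\Lambda(n)$. The set of nearest-neighbour edges with both endpoints in $W$ is denoted $\Ed W$.

The letters $c$ and $C$ stand for positive constants which depend only on $d$ and may change from line to line. For $n\ge2$, the numbers of vertices and of edges of an $n$-domain, as well as any such constant, are at most $n^C$.

\subsection{Bernoulli percolation}

In sections~\ref{sec_tools} to~\ref{sec_size}, the parameter $p\in[p_c/2,\,p_c]$ is fixed and omitted from the notation. Thus $1/(4d)\le p\le1/2$. Expectations are written $\Ex$. We refer to \cite{Grimmett} for the Harris and BK inequalities.

The configuration obtained from $\omega$ by opening the edge $e$ is denoted $\omega^e$. For any event $\mathcal E$,
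\begin{equation}\label{open}
\Pb\big(\omega^e\in\mathcal E\big)\ \le\ \frac1p\,\Pb(\mathcal E)\,.
\end{equation}

\subsection{Clusters}

The size of a cluster is its number of vertices. Under $\Pb^W$, clusters are taken inside $W$, and $F$ is the size of the largest one (with $F=0$ if $W$ is empty). We write $\Cl(v,\omega)$ when the configuration has to be specified.

A \emph{ghost field} of intensity $h$ is a random set, independent of $\omega$, which contains each vertex independently with probability $1-e^{-h}$. Let $S\subset W$ be a deterministic set or a ghost field, and let $U$ be the set of vertices which are not connected to $S$. Conditionally on $U$, the configuration on $\Ed U$ has law $\Pb^U$. We call this the \emph{Markov property}.

Finally, at $p_c$ the expected number of points of the boundary of a centered box which are joined to the origin inside the box is bounded below \cite{DCT}. Consequently,
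\begin{equation}\label{hammersley}
\Pb_{p_c}^{\Lambda(2m+1)}\big(|\Cl(0)|\ge m\big)\ \ge\ c\,m^{1-d}\,.
\end{equation}

\section{Probabilistic interlude}\label{sec_tools}

\subsection{A one-sided Poincar\'e inequality}

The following inequality allows us to leave an arbitrary event by changing one edge in a direction of our choice.

\begin{lemma}\label{lem_poincare}
Let $\Q$ be the Bernoulli measure with parameter $p$ on $\{0,1\}^E$, where $E$ is finite, and let $\cA$ and $\cB$ be disjoint events. If $\cA$ is increasing, then
\begin{equation}\label{up}
\Q(\cA)\,\Q(\cB)\ \le\ \sum_{e\in E}\Q\big(\omega\in\cB,\ \omega^e\notin\cB\big)\,.
\end{equation}
If $\cA$ is decreasing, then
\begin{equation}\label{down}
\Q(\cA)\,\Q(\cB)\ \le\ \sum_{e\in E}\Q\big(\omega\notin\cB,\ \omega^e\in\cB\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Enumerate the edges $e_1,e_2,\ldots$ and let $\mathcal F_i$ be generated by the first $i$ of them. Let $\nabla_if$ be the value of $f$ with $e_i$ open minus its value with $e_i$ closed. Take $f=\mathbf 1_\cB$ and $g=\mathbf 1_\cA$. The orthogonality of martingale increments gives
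$$-\Q(\cA)\Q(\cB)\ =\ \mathrm{Cov}(f,g)\ =\ p(1-p)\sum_i\Ex\Big[\Ex(\nabla_if\mid\mathcal F_{i-1})\;\Ex(\nabla_ig\mid\mathcal F_{i-1})\Big]\,.$$
If $\cA$ is increasing, then $0\le\nabla_ig\le1$, so the $i$-th term is at least $-\Q(\nabla_if=-1)$. Since
$$(1-p)\,\Q(\nabla_if=-1)\ =\ \Q\big(\omega\in\cB,\ \omega^{e_i}\notin\cB\big)\,,$$
we get~\eqref{up}. If $\cA$ is decreasing, the $i$-th term is at least $-\Q(\nabla_if=1)$, which gives~\eqref{down} in the same way.
\end{proof}

\subsection{The ``seed lemma''}

Our estimates must remain valid when large clusters are very unlikely. The next lemma reduces this case to the case of a probability of order one.

\begin{lemma}[The seed lemma]\label{lem_seed}
Let $W$ be a domain, $v\in W$ and $r\ge2$. Assume that $\cL=\{|\Cl(v)|\ge r\}$ has positive probability. There are finitely many weights $w_i>0$ and measures $\Q_i$, each obtained from $\Pb^W$ by freezing the states of some edges, such that:
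\begin{itemize}
\item $\Pb^W(\mathcal E)=\sum_iw_i\,\Q_i(\mathcal E)$ for every event $\mathcal E\subset\cL$;
\item $c\le\Q_i(\cL)\le1-c$;
\item $\Q_i$-almost surely, every frozen edge has an endpoint in $\Cl(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Explore $\Cl(v)$ one edge at a time, always revealing an edge incident to the part of the cluster already discovered. Let $Y_j$ be the conditional probability of $\cL$ after $j$ steps. We have $Y_0\le1-(1-p)^{2d}$. We also have $Y_j\le Y_{j-1}/p$, because each outcome of a step has probability at least $p$. Stop the first time that $Y_j\ge p/2$, which does happen on $\cL$. At that time, $p/2\le Y_j\le\max(Y_0,1/2)$. We take for $\Q_i$ the conditional laws given the possible histories on which we stop, and for $w_i$ the probabilities of these histories.
\end{proof}

Let $\Q$ be one of these measures and let $e$ be an edge which is not frozen. Let $\mathcal K$ be a family of sets, each containing exactly one endpoint of $e$. For $K\in\mathcal K$, call $u_K$ the other endpoint. Given $\Cl(v)=K$, the configuration on $W\setminus K$ has law $\Pb^{W\setminus K}$. Hence, for any set of integers $S$,
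\begin{equation}\label{glue}
\begin{aligned}
\sum_{K\in\mathcal K}\Q\big(\Cl(v)=K\big)\;\Pb^{W\setminus K}\big(|K|+|\Cl(u_K)|\in S\big)
\ &=\ \Q\big(\Cl(v)\in\mathcal K,\ |\Cl(v,\omega^e)|\in S\big)\\
&\le\ \frac1p\,\Q\big(|\Cl(v)|\in S\big)\,.
\end{aligned}
\end{equation}

\section{From a gap in the sizes to a solid domain}\label{sec_gap}

\begin{lemma}[The gap lemma]\label{lem_gap}
Let $n\ge2$, $r\ge2$ and $\sigma\ge\ln n$. Let $W$ be an $n$-domain, and assume that no subset of $W$ is $(m,\sigma)$-solid for any $m\ge r$. Then, for every $v\in W$,
$$\Pb^W\big(r\le|\Cl(v)|<10r\big)\ \ge\ e^{-C\sigma\ln n}\;\Pb^W\big(|\Cl(v)|\ge r\big)\,.$$
\end{lemma}

\begin{proof}
We may assume that $\cL=\{|\Cl(v)|\ge r\}$ has positive probability. Put
$$k=C_1\sigma\qquad\text{and}\qquad\eps=n^de^{-k/250}\,,$$
where $C_1=C_1(d)$ is large. Until the choice of $C_1$ is made at the end of the proof, the constants $C$ in the factors $n^{\pm C}$ do not depend on it.

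\step{Choice of a size:}
Let $q(s)=\Pb^W(|\Cl(v)|=s)$, and let $J$ maximize $q(s)s^{-k}$ among the integers $s\ge r$. Then $q(J)\ge n^{-dk}q(s)$ for all $s\ge r$, so that $q(J)\ge n^{-d(k+1)}\Pb^W(\cL)$. If $J<10r$, the lemma follows. We assume that $J\ge10r$ and we construct a $(0.7J,\sigma)$-solid subset of $W$, which contradicts the hypothesis.

\step{Isolating the size $J$:}
Let $U$ be the set of vertices not connected to a ghost field of intensity $k/J$. By the Markov property and the choice of $J$, for $s\ge r$ we have
$$\Ex\Big[\mathbf 1_{v\in U}\,\Pb^U\big(|\Cl(v)|=s\big)\Big]\ =\ q(s)\,e^{-ks/J}\ \le\ q(J)\,e^{-k}\exp\Big(-k\Big(\frac sJ-1-\ln\frac sJ\Big)\Big)\,,$$
with equality for $s=J$. Note that $x-1-\ln x\ge1/250$ when $|x-1|\ge0.1$. Let
$$\cN\ =\ \cL\cap\big\{|\Cl(v)|\notin[0.9J,\,1.1J]\big\}\,.$$
Summing over $s$, we find a value $W_1\ni v$ of $U$ such that $\Pb^{W_1}(\cL)>0$ and $\Pb^{W_1}(\cN)\le\eps\,\Pb^{W_1}(\cL)$. One of the measures given by lemma~\ref{lem_seed} in $W_1$, say $\Q$, then satisfies
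$$\Q(\cN)\le\eps\qquad\text{and}\qquad c\le\Q(\cL)\le1-c\,.$$

\step{Change of root:}
By~\eqref{up} with $\cA=\cL$ and $\cB=\cL^c$, there is an edge $e$, not frozen, such that
$$\Q\big(|\Cl(v)|<r\le|\Cl(v,\omega^e)|\big)\ \ge\ n^{-C}\,.$$
Let $\mathcal K$ be the family of the sets $K\ni v$ with $|K|<r$ which contain exactly one endpoint of $e$. Define
$$I\ =\ [0.1J,\,0.8J[\ \cup\ ]1.1J,\,\infty[\,,\qquad
f(U,u)\ =\ \Pb^U\big(|\Cl(u)|\ge0.8J\big)-\eps^{-1/2}\,\Pb^U\big(|\Cl(u)|\in I\big)\,.$$
Recall that $|K|<r\le0.1J$ for $K\in\mathcal K$. If $|\Cl(u_K)|\in I$, then $|K|+|\Cl(u_K)|$ is one of the sizes described by $\cN$. If $|K|+|\Cl(u_K)|$ is at least $r$ and is not one of these sizes, then $|\Cl(u_K)|\ge0.8J$. Thus~\eqref{glue} yields
$$\sum_{K\in\mathcal K}\Q\big(\Cl(v)=K\big)\,f(W_1\setminus K,\,u_K)\ \ge\ n^{-C}-\frac{\eps+\sqrt\eps}p\,.$$
For $C_1$ large, we obtain a domain $W_2\subset W_1$ and a vertex $u\in W_2$ such that $f(W_2,u)\ge2n^d\eta$, where $\eta=n^{-C}$.

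\step{Pruning:}
Among the sets $D$ with $u\in D\subset W_2$, choose one which maximizes $f(D,u)-\eta|D|$. Then $f(D,u)\ge\eta$, whence
\begin{equation}\label{pruned}
\Pb^D\big(|\Cl(u)|\ge0.8J\big)\ge\eta\qquad\text{and}\qquad\Pb^D\big(|\Cl(u)|\in I\big)\le\sqrt\eps\,.
\end{equation}
Let $y\in D$ and $\tau=\Pb^D(u\leftrightarrow y)$. By maximality, $f(D',u)\le f(D,u)-\eta$ for every proper subset $D'\ni u$ of $D$. Conditioning on $\Cl(y)$ therefore gives
$$f(D,u)\ \le\ \tau+(1-\tau)\big(f(D,u)-\eta\big)\ \le\ \tau+f(D,u)-\eta\,,$$
so that $\tau\ge\eta$. By the Harris inequality, any two vertices of $D$ are connected with probability at least $\eta^2$.

We use this as follows. Let $y\in B\subset D$ and $z\in D\setminus B$. An open path from $z$ to $y$ visits a neighbour of $B$ before it enters $B$, so
\begin{equation}\label{touch}
\Pb^{D\setminus B}\big(\Cl(z)\text{ contains a neighbour of }B\big)\ \ge\ \Pb^D(z\leftrightarrow y)\,.
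\end{equation}

\step{Forbidden sizes:}
Let $I'=[0.35J,\,0.7J[\ \cup\ [1.4J,\,\infty[$, which is a subset of $I$. If $s\notin I$ and $s'\in I'$, then $s+s'\in I$. Condition on $\Cl(y)=B$, with $|B|\in I'$. If $u\in B$, then $|\Cl(u)|\in I$. Otherwise, by~\eqref{touch}, the cluster of $u$ is adjacent to $B$ with probability at least $\eta$. In that case its size belongs to $I$, either as it is or after opening one edge. By~\eqref{open} and~\eqref{pruned}, we get $\eta\,\Pb^D(|\Cl(y)|\in I')\le n^C\sqrt\eps$. Summing over $y$,
\begin{equation}\label{forbidden}
\Pb^D\big(\text{some cluster has its size in }I'\big)\ \le\ n^C\sqrt\eps\,.
\end{equation}

\step{Conclusion:}
Call a cluster large if it has at least $0.7J$ vertices. Let $y,z\in D$ and condition on $\Cl(y)=B$, with $B$ large and $z\notin B$. By~\eqref{touch} and the Harris inequality in $D\setminus B$, given that $\Cl(z)$ is large too, it is adjacent to $B$ with probability at least $\eta^2$. Opening one edge then creates a cluster with at least $1.4J$ vertices. Using~\eqref{open} and~\eqref{forbidden} and summing over $y$ and $z$, we see that there are two large clusters with probability at most $n^C\sqrt\eps$.

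Let $\mathcal G$ be the event that a large cluster exists. If $\omega\notin\mathcal G$ and $\omega^e\in\mathcal G$, then $\omega$ has a cluster with size in $[0.35J,\,0.7J[$. Hence~\eqref{up} and~\eqref{forbidden} give $\Pb^D(\mathcal G)\Pb^D(\mathcal G^c)\le n^C\sqrt\eps$. Since $\Pb^D(\mathcal G)\ge\eta$, we conclude that there is exactly one large cluster with probability at least $1-n^C\sqrt\eps$. As $\sigma\ge\ln n$, we can choose $C_1$ so that $n^C\sqrt\eps\le e^{-\sigma}$. Then $D$ is $(0.7J,\sigma)$-solid.
\end{proof}

\section{Proof of theorem~\ref{thm_criterion}}\label{sec_criterion}

In this section, ``$n$ large'' means larger than a constant depending only on $d$. Let
$$T=\{0,\ldots,n-1\}^d\,,\qquad\Lambda=\{0,\ldots,2n-1\}^d\,,$$
and let $D\subset T$ be $(m,\sigma)$-solid. For $z\in\Z^d$, a \emph{big cluster of $D+z$} is a cluster with at least $m$ vertices of the configuration restricted to $\Ed{D+z}$. If there is exactly one, we denote it by $G_z$.

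For $x\in T$, we have $D+x\subset\Lambda$. We say that a cluster of $\Lambda$ \emph{carries} $x$ if it contains a big cluster of $D+x$. This only depends on the edges of the cluster in question.

\subsection{The ``ladder lemma''}

We first show that two translates cannot be connected too reliably. This is the only step where the assumption $p\le p_c$ plays a role, beyond keeping $p$ away from $1$.

\begin{lemma}[The ladder lemma]\label{lem_ladder}
If $n$ is large and $\sigma\ge(\ln n)^2$, then for any distinct $x,x'\in T$,
$$\Pb^\Lambda\big(\text{no cluster carries both }x\text{ and }x'\big)\ \ge\ n^{-4d-5}\,.$$
\end{lemma}

\begin{proof}
Assume the contrary and let $y=x'-x$. We work with percolation on $\Z^d$ and we write $N_z=z+[-2n,2n]^d$.

\step{The rails:}
Let $\mathcal H_z$ be the event that $G_z$ and $G_{z+y}$ are well defined and are joined by an open path in $N_z$. By translation invariance, $\mathcal H_z$ fails with probability at most $n^{-4d-5}+2e^{-\sigma}\le3n^{-4d-5}$.

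\step{The rungs:}
Let $y'$ be a vector of the canonical basis along which the coordinate of $y$ is smallest in absolute value. The lines directed by $y$ and $y'$ make an angle of at least $\pi/4$, so that
\begin{equation}\label{angle}
\|ty+jy'\|_2\ \ge\ \max(|t|,|j|)/\sqrt2\qquad\text{for all }t,j\in\Z\,.
\end{equation}
Choose $w\in D$ with $\Pb^D(|\Cl(w)|\ge m)\ge1/(2n^d)$. Let $\mathcal R_z$ be the event that $w+z$ belongs to a big cluster of $D+z$, that $w+z+y'$ belongs to a big cluster of $D+z+y'$, and that the edge between these two vertices is open. By the Harris inequality, $\Pb(\mathcal R_z)\ge p/(4n^{2d})$. Both $\mathcal H_z$ and $\mathcal R_z$ depend only on the edges in $N_z$.

\step{Renormalization:}
Let $L=n^{2d+2}$. To $(\alpha,\beta)\in\Z^2$ we associate the block of the points
$$z=ty+jy'\,,\qquad\alpha L\le t\le(\alpha+1)L\,,\qquad\beta L\le j\le(\beta+1)L\,.$$
The points with a given $j$ form a row. The block is good if $\mathcal H_z$ occurs at all its points and if each row contains a point at which $\mathcal R_z$ occurs. In a good block, all the $G_z$ lie in one cluster of $\Z^d$. Neighbouring blocks have points in common, so an infinite path of good blocks produces an infinite cluster.

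Along a row, the points with $t$ a multiple of $5n$ have disjoint sets $N_z$. Hence a block is bad with probability at most
$$3(L+1)^2n^{-4d-5}+(L+1)\,e^{-cn}\,,$$
which tends to $0$. By~\eqref{angle}, two families of blocks at $\ell^\infty$ distance at least $2$ in $\Z^2$ depend on disjoint sets of edges. By \cite{LSS}, there is a universal $\delta_0>0$ such that the good blocks percolate as soon as a block is bad with probability less than $\delta_0$. This condition holds for $n$ large. It involves finitely many edges, so it still holds at some parameter strictly smaller than $p$. This contradicts $p\le p_c$.
\end{proof}

\subsection{The ``growth lemma''}

\begin{lemma}[The growth lemma]\label{lem_growth}
Let $n$ be large, $m\ge2^{d+1}$ and $\sigma\ge(\ln n)^6$. Put $\sigma'=\sigma/(\ln n)^4$. If there is an $(m,\sigma)$-solid $n$-domain, then there is an $(m',\sigma')$-solid $2n$-domain for some $m'\ge\sigma'm$.
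\end{lemma}

\begin{proof}
We translate the solid domain into $T$ and call it $D$. We assume that the conclusion fails.

\step{Heavy clusters:}
A configuration on $\Lambda$ is \emph{regular} if $G_x$ is well defined for every $x\in T$. This fails with probability at most $\delta=n^de^{-\sigma}$. A cluster $H$ of $\Lambda$ is \emph{heavy} if it carries at least $2^{-d}|H|$ points of $T$. A heavy cluster carries at least one point, so it has at least $m$ vertices, and therefore it carries at least two points. Let
$$h(s)\ =\ \Pb^\Lambda\big(\text{there is a heavy cluster with at most }s\text{ vertices}\big)\,.$$
We have $h(s)=0$ for $s<m$. In a regular configuration every point of $T$ is carried, and $|T|=2^{-d}|\Lambda|$, so some cluster is heavy. Thus $h(|\Lambda|)\ge1/2$.

Suppose that $\omega$ and $\omega^e$ are both regular, and let $H$ be a cluster of $\omega^e$. It is the union of one or two clusters of $\omega$, which we call its parts. For every $x\in T$, uniqueness forces $G_x(\omega)\subset G_x(\omega^e)$. Therefore:
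\begin{equation}\label{heredity}
\begin{gathered}
\text{each point carried by $H$ is carried by one of its parts,}\\
\text{and if $H$ is heavy, then one of its parts is heavy.}
\end{gathered}
\end{equation}
By~\eqref{open}, the probability that $\omega$ or $\omega^e$ is not regular is at most $C\delta$.

\step{Breaking the large clusters:}
Fix $s\ge20\sigma'm$. Let $N$ be the number of clusters with at least $s/20$ vertices. If $U\subset\Lambda$ satisfies $\Pb^U(F\le s/2)<1/2$, then some $y\in U$ has $\Pb^U(|\Cl(y)|>s/2)\ge1/(2|\Lambda|)$. Our assumption allows us to apply lemma~\ref{lem_gap} with $r=s/20$ and with $\sigma'$, which gives
$$\Pb^U\big(s/20\le|\Cl(y)|<s/2\big)\ \ge\ e^{-k_1}\qquad\text{with}\qquad k_1=C\sigma'\ln n\ \ge\ \ln|\Lambda|\,.$$
Conditioning on $\Cl(y)$ and arguing by induction on $j$, we deduce that, for all $U\subset\Lambda$ and all integers $j\ge0$,
\begin{equation}\label{alternative}
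\Pb^U(F\le s/2)+\Pb^U(N\ge j)\ \ge\ \tfrac12\,e^{-jk_1}\,.
\end{equation}
We now fix
$$\ell=\lceil\log_2|\Lambda|\rceil\,,\qquad j=200\,\ell\,,\qquad k=jk_1\,.$$
Note that $k\ge(\ln n)^2$ and $\ell k\le C\sigma/\ln n$. Let $U$ be the set of vertices of $\Lambda$ not connected to a ghost field of intensity $k/s$, and let $\alpha_U=\Pb^U(F\le s/2)$. A union bound over the $j$ clusters which have to avoid the ghost field gives
$$\Ex\big[\Pb^U(N\ge j)\big]\ \le\ |\Lambda|^je^{-jk/20}\ \le\ e^{k-10\ell k}\,.$$
By~\eqref{alternative}, the inequality $\alpha_U<e^{-k}/4$ implies $\Pb^U(N\ge j)\ge e^{-k}/4$. The Markov inequality then yields
\begin{equation}\label{tail}
\Pb\big(\alpha_U<e^{-k}/4\big)\ \le\ e^{-7\ell k}\,.
\end{equation}

\step{Fast descent:}
Given $U$, let $\cB$ be the event that $U$ contains a heavy cluster with size in $]s/2,\,s]$. Such a cluster avoids the ghost field with probability at least $e^{-k}$, so
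$$\Ex\big[\Pb^U(\cB)\big]\ \ge\ e^{-k}\big(h(s)-h(s/2)\big)\,.$$
The event $\{F\le s/2\}$ is decreasing and disjoint from $\cB$. By~\eqref{down},
$$\alpha_U\,\Pb^U(\cB)\ \le\ \sum_{e\in\Ed U}\Pb^U\big(\omega\notin\cB,\ \omega^e\in\cB\big)\,.$$
Suppose that $\omega\notin\cB$ and $\omega^e\in\cB$, and that both configurations are regular in $\Lambda$. By~\eqref{heredity}, $\omega$ has a heavy cluster in $U$ with at most $s$ vertices, and therefore with at most $s/2$ vertices. Averaging over $U$ and using~\eqref{tail}, we obtain
$$\frac{e^{-k}}4\Big(e^{-k}\big(h(s)-h(s/2)\big)-e^{-7\ell k}\Big)\ \le\ n^C\big(h(s/2)+\delta\big)\,.$$
For $n$ large we have $\delta\le e^{-7\ell k}$, and this implies
$$h(s/2)\ \ge\ e^{-3k}h(s)-2e^{-7\ell k}\,.$$
We start from $s=|\Lambda|$ and we apply this inequality until $s<20\sigma'm$, which takes at most $\ell$ steps. We arrive at
\begin{equation}\label{fast}
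h(20\sigma'm)\ \ge\ \tfrac12e^{-3\ell k}-2\ell e^{-7\ell k}\ \ge\ e^{-\sigma/4}\,.
\end{equation}

\step{Slow descent:}
Now let $s$ be arbitrary. Since a heavy cluster carries two points, there are distinct $x,x'\in T$ such that the event
$$\cB\ =\ \big\{\text{a heavy cluster with at most }s\text{ vertices carries }x\text{ and }x'\big\}$$
has probability at least $n^{-2d}h(s)$. The event that no cluster carries both $x$ and $x'$ is decreasing and disjoint from $\cB$. By lemma~\ref{lem_ladder} and~\eqref{down},
$$n^{-6d-5}\,h(s)\ \le\ \sum_{e\in\Ed\Lambda}\Pb^\Lambda\big(\omega\notin\cB,\ \omega^e\in\cB\big)\,.$$
Suppose that $\omega\notin\cB$ and $\omega^e\in\cB$, and that both are regular. Let $H$ be the cluster which realizes $\cB$ in $\omega^e$. By~\eqref{heredity}, one of its parts is heavy. This part does not carry both $x$ and $x'$, because $\omega\notin\cB$. So $H$ has a second part, which carries $x$ or $x'$ and thus has at least $m$ vertices. The heavy part then has at most $s-m$ vertices. It follows that
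$$h(s-m)\ \ge\ n^{-C}h(s)-C\delta\,.$$

\step{Conclusion:}
We apply the last inequality $i=\lceil20\sigma'\rceil$ times, starting from~\eqref{fast}. This gives
$$0\ =\ h(20\sigma'm-im)\ \ge\ n^{-Ci}e^{-\sigma/4}-C\,i\,n^de^{-\sigma}\,.$$
Since $i\ln n\le C\sigma/(\ln n)^3$, the right-hand side is positive for $n$ large, which is absurd.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of theorem~\ref{thm_criterion}]
Let $n$ be large, and put $\lambda=\sqrt{\ln n\,\ln\ln n}$ and $i_*=\lceil(\ln n)/\lambda\rceil$. Suppose that there is an $(m_0,\sigma_0)$-solid $n$-domain with $m_0\ge2^{d+1}$ and $\sigma_0=e^{(2d+11)\lambda}$. Define $n_i=2^in$ and $\sigma_{i+1}=\sigma_i/(\ln n_i)^4$. For $i\le i_*$ we have $n_i\le n^2$ and $(\ln n_i)^4\le(\ln n)^5$, whence
$$\ln\sigma_i\ \ge\ (2d+11)\lambda-5\,i_*\ln\ln n\ \ge\ (2d+1)\lambda\,.$$
In particular $\sigma_i\ge(\ln n_i)^6$, so lemma~\ref{lem_growth} can be applied $i_*$ times. It provides $(m_i,\sigma_i)$-solid $n_i$-domains with $m_{i+1}\ge\sigma_{i+1}m_i$. Then
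$$m_{i_*}\ \ge\ e^{(2d+1)\lambda i_*}\ \ge\ n^{2d+1}\,.$$
This is impossible, because an $n_{i_*}$-domain has at most $n^{2d}$ vertices.
\end{proof}

\section{Proof of theorem~\ref{thm_size}}\label{sec_size}

The idea is to approach the size $m$ from below, by attaching clusters which fill a fixed proportion of what is missing.

\begin{proof}[Proof of theorem~\ref{thm_size}]
We first record a crude bound. Explore a cluster until $j$ vertices have been discovered, and ask that all the unrevealed edges incident to them be closed. This shows that, in any subgraph,
\begin{equation}\label{crude}
\Pb\big(|\Cl(u)|=j\big)\ \ge\ 2^{-2dj}\,\Pb\big(|\Cl(u)|\ge j\big)\,.
\end{equation}
By increasing $A$, we may therefore assume that $m$ is large. Let $n=2m+1$. The events $\{|\Cl(v)|=m\}$ and $\{|\Cl(v)|\ge m\}$ are unchanged when $W$ is replaced with $W\cap(v+\Lambda(n))$. So we may also assume that $W$ is an $n$-domain and that $\Pb^W(|\Cl(v)|\ge m)>0$.

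\step{Pieces of the right order:}
Put $\kappa=\exp(-C\Psi(n)\ln n)$. We claim that, for all $U\subset W$, $u\in U$ and all integers $j\ge1$,
\begin{equation}\label{piece}
\Pb^U\big(j/10\le|\Cl(u)|\le j\big)\ \ge\ \kappa\;\Pb^U\big(|\Cl(u)|\ge j\big)\,.
\end{equation}
For $j\ge10\cdot2^{d+1}$, this is lemma~\ref{lem_gap} with $r=j/10$ and $\sigma=\Psi(n)$, whose hypothesis is granted by theorem~\ref{thm_criterion}. For smaller $j$, it follows from~\eqref{crude}.

\step{Reducing the deficit:}
Let $\Q$ be one of the measures of lemma~\ref{lem_seed} with $r=m$. For $s\ge0$, let
$$g(s)\ =\ \Q\big(m-s\le|\Cl(v)|\le m\big)\,,\qquad\cB_s\ =\ \big\{m-s\le|\Cl(v)|<m\big\}\,.$$
Then $g(m)\ge c$. By~\eqref{up} with $\cA=\{|\Cl(v)|\ge m\}$, there is an edge $e$, not frozen, such that
$$\Q\big(\omega\in\cB_s,\ |\Cl(v,\omega^e)|\ge m\big)\ \ge\ n^{-C}\,\Q(\cB_s)\,.$$
We decompose the left-hand side according to the value $K$ of $\Cl(v)$, as in~\eqref{glue}, and we apply~\eqref{piece} in $W\setminus K$ with $j=m-|K|\le s$. If $j/10\le|\Cl(u_K)|\le j$, then $|K|+|\Cl(u_K)|$ lies between $m-0.9s$ and $m$. Hence~\eqref{glue} gives
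$$g(0.9s)\ \ge\ p\,\kappa\,n^{-C}\,\Q(\cB_s)\,.$$
We also have $g(0.9s)\ge\Q(|\Cl(v)|=m)$, and $g(s)=\Q(\cB_s)+\Q(|\Cl(v)|=m)$. Therefore
$$g(0.9s)\ \ge\ \kappa\,n^{-C}g(s)\,.$$

\step{Conclusion:}
Starting from $s=m$, after at most $C\ln n$ steps we have $s<1$, and so
$$\Q\big(|\Cl(v)|=m\big)\ \ge\ \exp\big(-C\Psi(n)(\ln n)^2\big)\ \ge\ e^{-\Phi(m)}$$
if $A$ is large enough. We multiply by the weights $w_i$ of lemma~\ref{lem_seed} and we sum. Since $\sum_iw_i\ge\Pb^W(|\Cl(v)|\ge m)$, this proves the first claim. The second one follows from~\eqref{hammersley}.
\end{proof}

\section{Proof of theorem~\ref{thm_soc}}\label{sec_soc}

From now on $p$ varies, and the domain is $\Lambda(n)$ unless stated otherwise. Let
$$t_c=n^a\ln(1/p_c)\qquad\text{and}\qquad w(t)=\Pb_{\varphi_n(t)}(F=t)\,.$$
Then $\mu_n(F=t)=w(t)/Z_n$, the constant $Z_n$ is the sum of the $w(t)$ over $1\le t\le n^d$, and $\varphi_n(t)\ge p_c$ if and only if $t\le t_c$. We shall use two simple bounds. Conditioning on $\Cl(v)$ gives
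\begin{equation}\label{rest}
\Pb_p(F=t)\ \ge\ \Pb_p\big(|\Cl(v)|=t\big)\;\Pb_p(F\le t)\,,
\end{equation}
and the independence of disjoint boxes gives, for $\ell\le n$,
\begin{equation}\label{boxes}
\Pb_p(F\le t)\ \le\ \Pb_p^{\Lambda(\ell)}(F\le t)^{\lfloor n/\ell\rfloor^d}\,.
\end{equation}

\subsection{Three comparison inequalities}\label{sec_compare}

In the next lemma, $(a)$ is due to Vanneuville \cite{Vanneuville}, $(b)$ is a change of measure of the kind used in \cite{DM}, and $(c)$ is a standard consequence of the BK inequality \cite{BCKS,Hutchcroft}. We include the proofs since we need them in a box.

\begin{lemma}\label{lem_compare}
Let $W$ be a domain, $v\in W$ and $t\ge1$.
\begin{itemize}
\item[$(a)$] If $0<\eps<p\le1/2$ and if $\Ex_p^W|\Cl(u)|\le\chi$ for all $u\in W$, then
$$\Pb^W_{p-\eps}\big(|\Cl(v)|\ge t\big)\ \le\ 2e^{-\eps t/\chi}\;\Pb^W_p\big(|\Cl(v)|\ge t\big)\,.$$
\item[$(b)$] If $p,q\in[p_c/2,\,3/4]$, then
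$$\Pb^W_q\big(|\Cl(v)|\ge t\big)^2\ \le\ e^{C(q-p)^2t}\;\Pb^W_p\big(|\Cl(v)|\ge t\big)\,.$$
\item[$(c)$] If $j$ and $t$ are positive integers, then $\Pb^W_p(F\ge2djt)\le\Pb^W_p(F\ge t)^j$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Take a ghost field of intensity $\eps/\chi$. The cluster of any given vertex meets it with probability at most $\eps$. Let $\cA$ be the event that $\Cl(v)$ avoids it, and explore $\Cl(v)$ under $\Pb_p(\,\cdot\mid\cA)$. Let $S$ be the set of vertices discovered so far and $e$ the next edge.

If both endpoints of $e$ are in $S$, then $e$ is open with probability $p$. Otherwise, let $u$ be the endpoint outside $S$. The event $\cA$ holds with $e$ open if and only if it holds with $e$ closed and the cluster of $u$ in $W\setminus S$ avoids the ghost field. By the Harris inequality, $e$ is then open with conditional probability at least $p(1-\eps)\ge p-\eps$.

The explored cluster thus stochastically dominates the cluster of $v$ under $\Pb_{p-\eps}$. It remains to note that
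$$\Pb_p\big(|\Cl(v)|\ge t\mid\cA\big)\ \le\ \frac{e^{-\eps t/\chi}}{1-\eps}\;\Pb_p\big(|\Cl(v)|\ge t\big)\,.$$

$(b)$ The event is decided by an exploration which reveals at most $2dt$ edges. Under $\Pb_p$, the likelihood ratio of $\Pb_q$ along this exploration has second moment at most $\big(1+\frac{(q-p)^2}{p(1-p)}\big)^{2dt}$. We conclude with the Cauchy--Schwarz inequality.

$(c)$ In a rooted spanning tree of a cluster, take a deepest vertex which has at least $t$ descendants, itself included. Removing these descendants takes away at most $2dt$ vertices and leaves a tree. Hence a cluster of size at least $2djt$ contains $j$ disjoint connected open subgraphs of size at least $t$, and the BK inequality applies.
\end{proof}

\begin{remark}
By~\eqref{hammersley}, we have $\Pb_{p_c}(F\ge n/3)\ge n^{-C}$ for large $n$. Together with $(c)$, this gives $M_n\ge cn/\ln n$, and so $d_f\ge1$.
\end{remark}

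\subsection{Lower bound on the partition function and proof of case $(i)$}

\begin{proof}[Proof of theorem~\ref{thm_soc}, case $(i)$]
Choose $a'$ with $a<a'<d_f$, and let $\ell=\lceil n^{a/a'}\rceil$. For large $n$ we have $M_\ell>t_c$. By~\eqref{boxes}, there is $\gamma'>0$ such that
\begin{equation}\label{toosmall}
\Pb_{p_c}(F\le t_c)\ \le\ \exp\big(-n^{\gamma'}\big)\,.
\end{equation}
By monotonicity, this bounds $w(t)$ for all $t\le t_c$. It is therefore enough to prove that $Z_n\ge\exp(-n^{o(1)})$.

Let $t$ be the largest integer such that $\Pb_{\varphi_n(t)}(F\ge t)\ge1/2$, and let $p=\varphi_n(t+1)$. By~\eqref{toosmall} we have $t\ge\lfloor t_c\rfloor$, so $p<p_c$. At the parameter $2p_c/3$, the cluster size has an exponential tail \cite[theorem 6.75]{Grimmett}. Hence $\varphi_n(t)>2p_c/3$ for large $n$, which implies $p\ge p_c/2$ and $t\le Cn^a$.

The maximality of $t$ gives $\Pb_p(F\le t+1)\ge1/2$. Next, $\Pb_p$ is obtained from $\Pb_{\varphi_n(t)}$ by keeping each open edge with probability $e^{-1/n^a}$, and the event $\{F\ge t\}$ is guaranteed by $t-1$ open edges. Therefore
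$$\Pb_p(F\ge t)\ \ge\ \tfrac12\,e^{-t/n^a}\ \ge\ c\,.$$
Opening one more edge and using~\eqref{open}, we find a vertex $v$ with $\Pb_p(|\Cl(v)|\ge t+1)\ge n^{-C}$. Theorem~\ref{thm_size} and~\eqref{rest} now give
$$Z_n\ \ge\ w(t+1)\ \ge\ n^{-C}e^{-\Phi(t+1)}\ =\ \exp\big(-n^{o(1)}\big)\,.\qedhere$$
\end{proof}

\subsection{Proof of case $(ii)$}

Theorem~\ref{thm_size} is not available above $p_c$. We use it at $p_c$ and we extrapolate by a convexity argument.

\begin{proof}[Proof of theorem~\ref{thm_soc}, case $(ii)$]
Write $\chi=\chi_n$. Since $a>2d_\chi$, there is $\gamma'>0$ such that $n^a/\chi^2\ge n^{\gamma'}$ for large $n$. Let $c_1=c_1(d)>0$ be small. Consecutive values of $\varphi_n$ differ by at most $n^{-a}=o(1/\chi)$, so we can choose an integer $t$ such that
$$\eps\ =\ \varphi_n(t)-p_c\ \in\ \Big[\frac{c_1}{2\chi},\,\frac{c_1}\chi\Big]\,.$$
Then $t_c/2\le t\le t_c$. Let $\pi>0$ be the maximum over $u$ of $\Pb_{p_c}(|\Cl(u)|\ge t)$, and let $v$ attain it. For $t'\ge t_c$ we have $w(t')\le\Pb_{p_c}(F\ge t)\le n^d\pi$, whence
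\begin{equation}\label{numerator}
\mu_n(p_n\le p_c)\ \le\ n^{2d}\,\pi/Z_n\,.
\end{equation}

By lemma~\ref{lem_compare}$(a)$, every vertex $u$ satisfies
\begin{equation}\label{decay}
\Pb_{p_c-\eps}\big(|\Cl(u)|\ge t\big)\ \le\ 2e^{-\eps t/\chi}\,\pi\,.
\end{equation}
By lemma~\ref{lem_compare}$(b)$, if $c_1$ is small, we deduce that $\Pb_{p_c+\eps}(|\Cl(u)|\ge t)^2\le2e^{-\eps t/(2\chi)}$. As $\eps t/\chi\ge c\,n^{\gamma'}$, this implies $\Pb_{p_c+\eps}(F\le t)\ge1/2$ for large $n$.

Let $f(p)=\Pb_p(|\Cl(v)|=t)$. This is a sum of terms $p^i(1-p)^j$ with $i+j\le2dt$. Comparing each term at $p_c$ with the geometric mean of its values at $p_c\pm\eps$, and using the Cauchy--Schwarz inequality, we get
$$f(p_c)^2\ \le\ e^{C\eps^2t}\,f(p_c-\eps)\,f(p_c+\eps)\,.$$
Theorem~\ref{thm_size} gives $f(p_c)\ge e^{-\Phi(t)}\pi$, and $f(p_c-\eps)$ is bounded by~\eqref{decay}. With $c_1$ small, and using~\eqref{rest}, we obtain
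$$Z_n\ \ge\ w(t)\ \ge\ \tfrac12\,f(p_c+\eps)\ \ge\ \frac\pi4\,\exp\Big(\frac{\eps t}{2\chi}-2\Phi(t)\Big)\,.$$
Since $\Phi(t)=n^{o(1)}$, the claim follows from~\eqref{numerator}.
\end{proof}

\subsection{Proof of case $(iii)$}

We use the following result of Hutchcroft, Michta and Slade \cite[theorem 1.1]{HMS}, whose hypothesis was verified for $d\ge11$ in \cite{FH}. On $\Z^d$, for all $0\le\eps<p_c$ and all $x$,
\begin{equation}\label{hms}
\Pb_{p_c-\eps}(0\leftrightarrow x)\ \le\ C\,\big(1\vee\|x\|_\infty\big)^{2-d}\,e^{-c\sqrt\eps\,\|x\|_\infty}\,.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thm_soc}, case $(iii)$]
Summing~\eqref{hms} over $x$ shows that $\chi_n\le Cn^2$, and that the mean cluster size at $p_c-\eps$ is at most $C/\eps$. In particular, $d_\chi\le2$.

\step{The largest cluster at the correlation length:}
For small $\eps>0$, let $\ell=\lceil\eps^{-1/2}\ln^2(1/\eps)\rceil$. We claim that
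\begin{equation}\label{window}
\Pb^{\Lambda(\ell)}_{p_c-\eps}\Big(F\ge\frac{\eps^{-2}}{\ln^2(1/\eps)}\Big)\ \ge\ \frac12\,.
\end{equation}
By~\eqref{hammersley} and lemma~\ref{lem_compare}$(b)$, the cluster of the origin in $\Z^d$ has at least $\eps^{-2}$ vertices with $\Pb_{p_c-\eps}$-probability at least $\eps^C$. By~\eqref{hms}, it reaches the boundary of $\Lambda(\ell)$ with a probability smaller than any power of $\eps$. Hence $\Pb^{\Lambda(\ell)}_{p_c-\eps}(F\ge\eps^{-2})\ge\eps^C$. If~\eqref{window} failed, lemma~\ref{lem_compare}$(c)$ would bound this probability by $\exp(-c\ln^2(1/\eps))$, which is a contradiction.

Choosing $\eps=n^{-2+o(1)}$ so that $\ell\le n$, we deduce that $d_f\ge4$. The conclusions of cases $(i)$ and $(ii)$ are incompatible, so $d_f\le2d_\chi$. Therefore $d_f=2d_\chi=4$.

\step{The convergence speed:}
Let $a<4$. We may assume that $\eta<\min(a/2,\,1-a/4)$. By case $(i)$, we have $Z_n\ge\exp(-n^{o(1)})$, so it suffices to bound the relevant weights $w(t)$ by a stretched exponential.

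First take $\eps=n^{-a/2+\eta}$. If $\varphi_n(t)\le p_c-\eps$, then $t\ge t_c$. Lemma~\ref{lem_compare}$(a)$, applied between $p_c-\eps/2$ and $p_c-\eps$, gives
$$w(t)\ \le\ \Pb_{p_c-\eps}(F\ge t_c)\ \le\ 2n^d\exp\big(-c\,\eps^2t_c\big)\ \le\ 2n^d\exp\big(-c\,n^{2\eta}\big)\,.$$

Now take $\eps=n^{-a/2-\eta}$. For large $n$, we have $\ell\le n^{a/4+\eta}$ and $\eps^{-2}/\ln^2(1/\eps)>2t_c$. If $\varphi_n(t)\ge p_c-\eps$, then $t\le2t_c$, and~\eqref{boxes} and~\eqref{window} give
$$w(t)\ \le\ \Pb_{p_c-\eps}(F\le2t_c)\ \le\ 2^{-\lfloor n/\ell\rfloor^d}\,.$$
Since $a/4+\eta<1$, this completes the proof.
\end{proof}

\end{document}
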